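\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\operatorname{im}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cyc}{\circlearrowleft}

\begin{document}

\title{Incomplete Dirac reduction: a necessary and sufficient condition for the Jacobi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the matrix $C$ of Poisson brackets between constraints is singular, its inverse in the Dirac bracket must be replaced by another antisymmetric matrix $D$. We determine all the matrices $D$ which give a Poisson bracket. They are described by Dirac structures on the space of values of the constraints. The constraints need not be separated into first and second class, and $C$ may change rank. The Moore--Penrose pseudoinverse had been claimed always to give a Poisson bracket. We find the exact condition for this. It holds in some cases where no separation exists, but it fails for generic odd families of three or more canonical constraints, and for the Lorentz algebra. The Jacobi identity also fails for the two-dimensional Euler equations. Finally, we characterize the systems for which some other generalized inverse succeeds.
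\end{abstract}

\section{Introduction}

Take a Hamiltonian system on a connected $N$-dimensional phase space $M$, with coordinates $z$ and Poisson bracket $\{F,G\}=\partial_zF\cdot J\,\partial_zG$, and subject it to $K$ constraints $\Phi=(\Phi_1,\ldots,\Phi_K)=0$. Let $Q=\partial\Phi/\partial z$ and $C=QJQ^\dagger$, so that $C_{nm}=\{\Phi_n,\Phi_m\}$. Each antisymmetric matrix $D(z)$ defines a bracket
\begin{equation}\label{db}
\{F,G\}_*=\{F,G\}-\{F,\Phi_n\}D_{nm}\{\Phi_m,G\}.
\end{equation}
Repeated indices are summed and all data are smooth. For $D=C^{-1}$ this is Dirac's bracket, which satisfies the Jacobi identity on all of $M$ \cite{dirac,ht}. We ask which other matrices $D$ have this property.

Several sufficient conditions are known. For redundant second-class constraints, the Jacobi identity was obtained on the constraint surface \cite{abreu}. It holds everywhere when all the constraints are Casimir invariants of (\ref{db}) \cite{ch13}; see also \cite{mb,cfz} for reductions with a singular $C$. Chandre \cite{ch14} proposed to take for $D$ the Moore--Penrose pseudoinverse $C^+$, defined by
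\begin{equation}\label{mp}
CDC=C,\qquad DCD=D,\qquad CD=DC,
\end{equation}
and stated that (\ref{db}) is then a Poisson bracket for any constraints. His proof starts from constraints arranged in two groups. The first commutes with all the constraints throughout phase space, and the second has an invertible matrix. Such an arrangement need not exist. When it does, it usually requires a nonlinear change of constraints, under which $C^+$ is not covariant. The proof therefore covers the case where $\ker C$ is a fixed subspace of $\R^K$. We shall see that the unrestricted statement is false.

Here we give a condition which is both necessary and sufficient, for arbitrary $J$, $\Phi$ and $D$. To functions $F,G,H$ we attach the vectors $f,g,h\in\R^K$, with $f_n=\{F,\Phi_n\}$ and so on. We put
\[
S(F,G,H)=\{F,\{G,H\}_*\}_*+\cyc,\qquad R=1-CD,
\]
where $\cyc$ stands for the two other cyclic permutations. Brackets with a matrix are taken entry by entry.

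\begin{theorem}\label{t1}
For any $J$, $\Phi$ and antisymmetric $D$,
\begin{equation}\label{jac}
S(F,G,H)=g\cdot\big(\{F,D\}_*+D\{F,C\}_*D\big)h+\cyc .
\end{equation}
\end{theorem}

To solve $S=0$ we use Dirac structures \cite{courant}. Give $\R^K\oplus\R^K$ the pairing $\langle(x,\xi),(x',\xi')\rangle=\xi\cdot x'+\xi'\cdot x$. A subspace is Lagrangian if it has dimension $K$ and the pairing vanishes on it. A \emph{Dirac structure} on an open set $B\subset\R^K$ is a smooth family of Lagrangian subspaces $L(y)$, $y\in B$, such that
\begin{equation}\label{ups}
\Upsilon(s_1,s_2,s_3)=\langle\partial_{x_1}s_2,s_3\rangle+\cyc=0
\end{equation}
for all sections $s_i=(x_i,\xi_i)$ of $L$. This is the usual closure under the Courant bracket, written in flat coordinates. With a matrix $D$ we associate the subspace
\[
L_D(z)=\{(Ru,Du):u\in\R^K\}.
\]
We call a system \emph{regular} if $J$ is invertible, $Q$ has rank $K$, and the level sets of $\Phi$ are connected. We then write $B=\Phi(M)$. Regularity puts no condition on the rank of $C$.

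\begin{theorem}\label{t2}
\begin{enumerate}
\item[(i)] If $L_D(z)=L(\Phi(z))$ for a Dirac structure $L$ on an open set containing $\Phi(M)$, then (\ref{db}) is a Poisson bracket.
\item[(ii)] For a regular system this condition is also necessary. Let the columns of $\binom{X}{Y}$ be a basis of $L(\Phi(z))$. The Poisson brackets (\ref{db}) are in bijection with the Dirac structures $L$ on $B$ for which $X+CY$ is invertible at every $z$, and
\begin{equation}\label{frac}
D=Y(X+CY)^{-1}.
\end{equation}
\item[(iii)] For an arbitrary system, $\Phi$ has locally constant rank on a dense open subset of each symplectic leaf of $J$. Near a point of this subset, write the restriction of $\Phi$ to the leaf as $\iota\circ\Phi'$, with $\Phi'$ regular and $\iota$ an embedding with Jacobian matrix $E$. The bracket (\ref{db}) is Poisson if and only if, on every such piece, $D'=E^\dagger DE$ satisfies the condition of (ii) for $\Phi'$.
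\end{enumerate}
\end{theorem}

\begin{corollary}\label{cmp}
Let $C$ have constant rank and let $D=C^+$. For a regular system, (\ref{db}) is a Poisson bracket if and only if $\ker C(z)$ depends only on $\Phi(z)$ and defines an involutive distribution on $B$. For an arbitrary system the same criterion applies on each piece in Theorem~\ref{t2}(iii), with $\ker C$ replaced by $\ker C\cap\im(QJ)$ and $B$ by the image of $\iota$.
\end{corollary}

Some ingredients are known in Poisson geometry. Theorem~\ref{t1} evaluates, for the two-form $\frac12D_{nm}\,d\Phi_n\wedge d\Phi_m$, the Maurer--Cartan expression which governs deformations of a Poisson bracket by two-forms \cite{vaisman,lwx,sz}. Part (i) of Theorem~\ref{t2} can be read as an instance of the tangent product of Dirac structures \cite{gualtieri,fmt}, whose special cases include reduction along foliations \cite{cfz} and gauge transformations \cite{sw}. The argument for (ii) is akin to the descent of Dirac structures along a submersion \cite{bursztyn}. To our knowledge, the classification (ii)--(iii), its consequences for generalized inverses and the counterexamples are new.

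Section~\ref{s2} proves the two theorems. Section~\ref{s3} proves the corollary and decides when a suitable generalized inverse exists. Section~\ref{s4} describes the dynamics, and Section~\ref{s5} treats examples in finite and infinite dimensions.

\section{Proof of the criterion for the Jacobi identity}\label{s2}

Let $\delta_F$ be the vector field $\{F,\cdot\}_*$. The antisymmetry of $C$ and $D$ gives
\begin{equation}\label{basic}
\{F,G\}_*=\{F,G\}+f\cdot Dg,\qquad
\delta_F=\{F,\cdot\}+(Df)_m\{\Phi_m,\cdot\},\qquad
\delta_F\Phi=Rf .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t1}]
The Jacobi identity of the original bracket implies
\begin{align}
\{\Phi_m,\{G,H\}\}&=\{H,g_m\}-\{G,h_m\},\label{j1}\\
\{\Phi_n,h_m\}-\{\Phi_m,h_n\}&=\{H,C_{nm}\}.\label{j2}
\end{align}
We apply $\delta_F$ to $\{G,H\}+g\cdot Dh$ and use (\ref{j1}):
\begin{align*}
\{F,\{G,H\}_*\}_*={}&\{F,\{G,H\}\}+Df\cdot(\{H,g\}-\{G,h\})\\
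&+Dh\cdot\delta_Fg-Dg\cdot\delta_Fh+g\cdot(\delta_FD)h .
\end{align*}
The first term drops out of the cyclic sum. In that sum, $Dh\cdot\delta_Fg-Dg\cdot\delta_Fh$ may be replaced by $Df\cdot(\delta_Gh-\delta_Hg)$. With (\ref{basic}) we obtain
\[
S=g\cdot(\delta_FD)h+(Df)_m\big[(Dg)_n\{\Phi_n,h_m\}-(Dh)_n\{\Phi_n,g_m\}\big]+\cyc .
\]
A cyclic permutation turns the last product into $-(Df)_m(Dg)_n\{\Phi_m,h_n\}$. By (\ref{j2}), the terms in square brackets then contribute
\[
(Df)_m(Dg)_n\{H,C_{nm}\}+\cyc\;=\;g\cdot D\{F,C\}Dh+\cyc .
\]
Finally, replacing $\{F,C\}$ by $\delta_FC$ changes this sum by
\[
-(Df)_l(Dg)_m(Dh)_n\big(\{\Phi_l,C_{mn}\}+\{\Phi_m,C_{nl}\}+\{\Phi_n,C_{lm}\}\big),
\]
which is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
We begin with the linear algebra at one point. Put $e(u)=(Ru,Du)$. The map $(x,\xi)\mapsto x+C\xi$ sends $e(u)$ to $u$, so $L_D$ has dimension $K$. Also
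\begin{equation}\label{iso}
\langle e(u),e(u)\rangle=2Du\cdot(u-CDu)=2u\cdot Du=0,
\end{equation}
so $L_D$ is Lagrangian. Conversely, let $L$ be a Lagrangian subspace on which $(x,\xi)\mapsto x+C\xi$ is invertible. Sending $x+C\xi$ to $\xi$ defines the matrix (\ref{frac}). It is the only matrix with $L=L_D$, and the computation (\ref{iso}) shows that it is antisymmetric.

For a tangent vector $w$ to $M$, set $\Omega(w)=\partial_wD+D(\partial_wC)D$. For constant $u$ and $v$,
\begin{align}
\langle\partial_we(u),e(v)\rangle
&=(\partial_wD)u\cdot(v-CDv)-Dv\cdot\big[(\partial_wC)Du+C(\partial_wD)u\big]\nonumber\\
&=v\cdot\Omega(w)u,\label{key}
\end{align}
since the two terms containing an undifferentiated $C$ cancel. The formula remains valid when $u$ depends on $z$, because $\langle e(\partial_wu),e(v)\rangle=0$. Hence $\Omega(w)=0$ exactly when differentiation along $w$ sends sections of $L_D$ into $L_D$, that is, when the derivative of the subspace $L_D$ along $w$ is zero.

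(i) Fix $z$, and choose sections $s_1,s_2,s_3$ of $L$ equal to $e(f),e(g),e(h)$ at $\Phi(z)$. By (\ref{basic}), $\delta_F\Phi=Rf=x_1$ at $z$, so $\delta_F(s_3\circ\Phi)=\partial_{x_1}s_3$. Equations (\ref{jac}) and (\ref{key}), together with $\langle s_2,s_3\rangle\equiv0$, give
\begin{equation}\label{su}
S(F,G,H)=\langle\partial_{x_1}s_3,s_2\rangle+\cyc=-\Upsilon(s_1,s_2,s_3).
\end{equation}
This identity uses only that $L_D=L\circ\Phi$ for a smooth Lagrangian family $L$. For a Dirac structure it gives $S=0$.

(ii) Assume that $S=0$. Since $QJ$ is onto, $f,g,h$ can be prescribed arbitrarily at a point $z$. Let $w$ be tangent at $z$ to a level set of $\Phi$. Since $J$ is invertible, there is a function $F$ with $\{F,\cdot\}=w$ at $z$. At that point $f=Qw=0$ and $\delta_F=w$, so (\ref{jac}) reduces to
\[
0=g\cdot\Omega(w)h\qquad\text{for all }g,h .
\]
Thus $L_D$ is constant along each level set. The level sets are connected and $\Phi$ has smooth local sections, so $L_D=L\circ\Phi$ for a smooth Lagrangian family $L$ on $B$. Now (\ref{su}) applies with arbitrary $f,g,h$, and gives $\Upsilon=0$. The bijection follows from the first paragraph, since by (\ref{basic}) different matrices $D$ give different brackets.

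(iii) By (\ref{basic}) the fields $\delta_F$ are tangent to the symplectic leaves of $J$. Therefore (\ref{db}) restricts to each leaf, and it is Poisson if and only if all these restrictions are. On a leaf, the points where $\Phi$ has locally constant rank form a dense open set, and by continuity it suffices to test $S=0$ there. The constant rank theorem provides $\iota$ and $\Phi'$. We have $f=Ef'$ with $f'=\{F,\Phi'\}$, so $f\cdot Dg=f'\cdot D'g'$. The restricted bracket is thus the bracket (\ref{db}) of $(\Phi',D')$, and (ii) applies.
\end{proof}

The earlier sufficient conditions are special cases. If $\ker C$ is a fixed subspace $T$, then $L_{C^+}=T\oplus T^\perp$ is constant, and (i) gives the result proved in \cite{ch14}. For the result of \cite{ch13}, note that on each piece in (iii)
\begin{equation}\label{restr}
C=EC'E^\dagger,\qquad RE=ER',\qquad \im E=\im(QJ),
\end{equation}
where primes refer to $(\Phi',D')$. If all the constraints are Casimir invariants, then $RE=0$ by (\ref{basic}). Hence $R'=0$, and $L_{D'}$ is the constant subspace $\{x=0\}$.

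\section{Non-unicity and existence of Dirac brackets}\label{s3}

We first impose the conditions (\ref{mp}) one at a time. We use the following standard fact \cite{courant,gualtieri}. If the projection $T$ of a Lagrangian family $L$ on the first factor has constant dimension, then
\[
L=\{(x,\xi):x\in T,\ \xi\cdot x'=\sigma(x,x')\text{ for all }x'\in T\}
\]
for a unique two-form $\sigma$ on $T$. It is a Dirac structure if and only if $T$ is involutive and $\sigma$ is closed along its leaves.

\begin{proposition}\label{pgi}
For a regular system, the Poisson brackets (\ref{db}) with $CDC=C$ are in bijection with the pairs $(T,\sigma)$, where $T$ is an involutive distribution on $B$ with
\begin{equation}\label{compl}
T(\Phi(z))\oplus\im C(z)=\R^K\qquad\text{for all }z,
\end{equation}
and $\sigma$ is a closed two-form along its leaves. Moreover, $DCD=D$ if and only if $\sigma=0$, and $CD=DC$ if and only if $T(\Phi(z))=\ker C(z)$.
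\end{proposition}

\begin{proof}
If $CDC=C$, then $R$ is a smooth projector with kernel $\im C$. Hence $T=\im R$ has constant dimension and satisfies (\ref{compl}).

Conversely, assume (\ref{compl}), and let $(x,\xi)\in L$ satisfy $x+C\xi=0$. Then $x=0$ and $C\xi=0$. So $\xi$ is orthogonal to both $T$ and $\im C$, and $\xi=0$. Thus Theorem~\ref{t2} provides $D$. For $u\in\im C$ we have $Ru\in T\cap\im C=0$, which means $CDC=C$.

The statement on $\sigma$ follows from $\sigma(Ru,Rv)=Du\cdot Rv=v\cdot(D-DCD)u$. Finally $R^\dagger=1-DC$, so $CD=DC$ exactly when $R$ is an orthogonal projector, that is, when $T=(\im C)^\perp=\ker C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cmp}]
For $D=C^+$ we have $\im R=\ker C$ and $\sigma=0$, which settles the regular case. In general $E$ is injective, so (\ref{restr}) gives $C'D'C'=C'$ and $D'C'D'=D'$. Since $\im C\subset\im E$, the projector $R$ preserves $\im E$. Hence $E(\im R')=R(\im E)=\ker C\cap\im(QJ)$, and Theorem~\ref{t2}(iii) concludes.
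\end{proof}

For separated constraints, Proposition~\ref{pgi} enlarges the freedom found in \cite{ch14}. The block of $D$ attached to the first-class constraints may be any closed two-form in these constraints. The off-diagonal blocks may be nonzero, which amounts to tilting the distribution $T$.

The condition in Corollary~\ref{cmp} is exceptional. Take a regular system with $K\geq3$ odd, and a point $z_0$ where $C$ has rank $K-1$. Let $\kappa$ span $\ker C(z_0)$, and let $w=\{\kappa\cdot\Phi,\cdot\}$ at $z_0$. This vector is nonzero and tangent to the level set, so the corollary requires $(\partial_wC)\kappa=0$. Now add $\varphi u$ to $\Phi$, where $u\neq0$ is orthogonal to $\kappa$ and $\varphi$ is a quadratic form in $z-z_0$. This leaves $Q(z_0)$, $C(z_0)$ and $w$ unchanged, and adds $-(\partial_w^2\varphi)u$ to $(\partial_wC)\kappa$. The Jacobi identity for $C^+$ therefore fails near $z_0$ unless the second derivatives of $\Phi$ at $z_0$ lie in a proper affine subspace.

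One may look for another formula which computes $D$ from $C$ alone. All such formulas can be listed.

\begin{theorem}\label{trule}
Let $\mathcal U$ be a connected submanifold of the antisymmetric $K\times K$ matrices, and let $\mathcal D$ be a smooth map from $\mathcal U$ to the antisymmetric matrices. The choice $D=\mathcal D(C)$ gives a Poisson bracket for every system whose matrix $C$ takes values in $\mathcal U$ if and only if $\mathcal D(C)=Y(X+CY)^{-1}$, where the columns of $\binom XY$ are a basis of a fixed Lagrangian subspace.
\end{theorem}

\begin{proof}
A constant Lagrangian subspace satisfies (\ref{ups}), so Theorem~\ref{t2}(i) gives sufficiency. Conversely, let $\Gamma(t)$ be a smooth curve in $\mathcal U$, defined on an open interval. Take canonical pairs $(q_n,p_n)$, $n=1,\ldots,K$, and one more pair $(t,\tau)$, and put
\[
\Phi_n=p_n+\tfrac12\Gamma_{nm}(t)q_m .
\]
This system is regular, and $C=\Gamma(t)$. The level set $\Phi=0$ contains all values of $t$. By Theorem~\ref{t2}(ii), $L_D$ is constant along $\Gamma$, and hence on $\mathcal U$.
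\end{proof}

For example, the Tikhonov regularization $D=-C(\epsilon-C^2)^{-1}$ is excluded, since its subspace $\{(\epsilon u,-Cu)\}$ depends on $C$. In contrast, $D=(C+\Theta)^{-1}$ is allowed for any constant antisymmetric $\Theta$. It is smooth wherever $C+\Theta$ is invertible, even if $C$ changes rank there. For even $r$ with $0<r<K$, no formula defined on all matrices of rank $r$ can give both $CDC=C$ and the Jacobi identity. Indeed, it would provide one subspace $T$ complementary to every $r$-plane.

We turn to existence for a given system. If $C$ has rank $r$ and $W$ is a constant $K\times r$ matrix with $W^\dagger CW$ invertible, then
\begin{equation}\label{sub}
D=W(W^\dagger CW)^{-1}W^\dagger
\end{equation}
satisfies $CDC=C$. It gives Dirac's own bracket for the constraints $W^\dagger\Phi$. This classical choice solves the problem near each point where the rank is locally constant. The next result shows that, near a whole constraint surface, no other choice succeeds where this one fails.

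\begin{theorem}\label{tex}
Consider a regular system for which $C$ has constant rank $r$.
\begin{enumerate}
\item[(i)] A Poisson bracket (\ref{db}) with $CDC=C$ exists on some neighbourhood of $M_0=\Phi^{-1}(0)$ if and only if one subspace $T_0\subset\R^K$ is complementary to $\im C(z)$ for all $z\in M_0$. In that case a matrix (\ref{sub}) can be used.
\item[(ii)] Let $r=K-1$ and let $\Phi:M\to B$ be proper. Let $\kappa_n(z)$ be $(-1)^{n+1}$ times the Pfaffian of $C(z)$ with row and column $n$ removed. Such a bracket exists on all of $M$ if and only if, for every $y\in B$, the convex hull of $\kappa(\Phi^{-1}(y))$ does not contain $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The proof of Theorem~\ref{t2}(ii) shows that $L_D$ is constant on the connected set $M_0$. So is $T_0=\im R$, which is complementary to $\im C$. Conversely, let the columns of $W$ be a basis of $T_0^\perp$. On $M_0$ this space is complementary to $\ker C$. Hence $W^\dagger CW$ is invertible on $M_0$, and therefore on a neighbourhood of it.

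(ii) The vector $\kappa$ is nonzero and spans $\ker C$, so $\im C=\kappa^\perp$. Every line field is involutive. By Proposition~\ref{pgi}, the bracket exists exactly when there is a line field $T$ on $B$ such that $T(\Phi(z))$ is never orthogonal to $\kappa(z)$.

If $t$ spans such a line $T(y)$, then $t\cdot\kappa$ has a constant sign on the connected set $\Phi^{-1}(y)$, so $0$ is not in the convex hull. Conversely, the hull is compact. If it avoids $0$, there is a vector $t_y$ with $t_y\cdot\kappa>0$ on $\Phi^{-1}(y)$. By properness the inequality persists on nearby level sets. A partition of unity on $B$ combines the vectors $t_y$ into a field $t$ with $t(\Phi(z))\cdot\kappa(z)>0$ everywhere.
\end{proof}

\section{Reduced dynamics}\label{s4}

Let (\ref{db}) be one of the Poisson brackets of Proposition~\ref{pgi}, and let $r$ be the rank of $C$. By (\ref{basic}), a function $\chi(\Phi)$ is a Casimir invariant exactly when it is constant on the leaves of $T$. Also $\{\Phi_n,\Phi_m\}_*=(C-CDC)_{nm}=0$. In a chart of $B$ adapted to $T$, the constraints thus separate into $r$ Casimir invariants and $K-r$ functions in involution for the new bracket. No such separation is needed for the original bracket.

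For a Hamiltonian $H$, the equations $\dot z=\{z,H\}_*$ read
\[
\dot z=\{z,H\}+\{z,\Phi_m\}(Dh)_m,\qquad \dot\Phi=-Rh .
\]
Since $\ker R=\im C$, the surface $M_0$ is invariant if and only if $h\in\im C$ on $M_0$. This is Dirac's consistency condition, and it does not involve $D$. When it holds, the multiplier $\lambda=Dh$ solves $C\lambda=h$ on $M_0$. Changing $(T,\sigma)$ changes $\lambda$ by an element of $\ker C$, so it changes $\dot z$ only in the directions generated by first-class combinations of the constraints.

\section{Examples}\label{s5}

\subsection{Finite dimensional examples}

\paragraph{A system for which every generalized inverse fails.}
Take canonical variables $(q_1,q_2,p_1,p_2)$ with $p\neq0$, and
\[
\Phi=\big(q_1,\;q_2,\;\tfrac12(|p|^2-1)\big),\qquad
C=\begin{pmatrix}0&0&p_1\\0&0&p_2\\-p_1&-p_2&0\end{pmatrix}.
\]
The system is regular, $C$ has constant rank two, and $C^+=-C/|p|^2$. For $D=C^+$,
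\[
\{q_1,q_2\}_*=\{p_1,p_2\}_*=0,\qquad \{q_i,p_j\}_*=P_{ij}=\delta_{ij}-\frac{p_ip_j}{|p|^2}.
\]
Using $P_{il}\,\partial P_{jk}/\partial p_l=-(P_{ij}p_k+p_jP_{ik})/|p|^2$, we find directly
\[
S(q_1,q_2,p_2)=P_{1l}\frac{\partial P_{22}}{\partial p_l}-P_{2l}\frac{\partial P_{12}}{\partial p_l}=\frac{p_1}{|p|^2}.
\]
The Jacobi identity fails, even on the constraint surface. Moreover $\kappa=(p_2,-p_1,0)$ describes a circle around the origin as $z$ runs through $M_0$. Every line is then contained in $\im C(z)=\kappa^\perp$ for some $z\in M_0$. By Theorem~\ref{tex}(i), no matrix with $CDC=C$ gives a Poisson bracket on any neighbourhood of $M_0$.

\paragraph{A pseudoinverse bracket without separation.}
On the set $p_1>0$, take $\Phi=(q_1,q_2,p_2/p_1)$. The system is regular and $\ker C$ is spanned by $(1,\Phi_3,0)$. This is a line field on $B$, so $C^+$ gives a Poisson bracket by Corollary~\ref{cmp}. A function $\psi(\Phi)$ commuting with all the constraints must satisfy $\partial_3\psi=0$ and $\partial_2\psi=\Phi_3\,\partial_1\psi$, and is therefore constant. Hence no change of variables among the constraints puts this system in the form assumed in \cite{ch14}.

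\paragraph{Fixing a momentum map.}
Let $\mathfrak g$ be a real semisimple Lie algebra with Killing form $\mathcal K$ and Cartan involution $\theta$. Choose a basis $e_n$ which is orthonormal for $(a,b)=-\mathcal K(a,\theta b)$. Consider a regular system $\Phi=\mu-\mu_0$, where $\mu_0$ is constant and $\{\mu_n,\mu_m\}=(\mu,[e_n,e_m])$. Assume that the values of $\mu$ have centralizers of minimal dimension. Suitable open subsets of the cotangent bundle of a connected group provide such systems. Here $C$ depends only on $\Phi$, so only involutivity is at stake. Fish and Preston \cite{fp} studied the integrability of distributions orthogonal to symplectic leaves, and proved it for compact algebras and for the Killing form. For the positive definite product used by the pseudoinverse, the answer is as follows.

\begin{proposition}
For these systems, $C^+$ gives a Poisson bracket if and only if every simple ideal of $\mathfrak g$ is compact or isomorphic to $\mathfrak{sl}(2,\R)$. In particular, it does not do so for the Lorentz algebra.
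\end{proposition}

\begin{proof}
Invariance of $\mathcal K$ gives $Cb=[\theta b,\mu]$, so $\ker C$ is the centralizer of $\theta\mu$. For sections $a,b$ of $\ker C$ we have $C\partial_ab=-(\partial_aC)b$. Involutivity therefore means $(\partial_aC)b=(\partial_bC)a$, that is,
\begin{equation}\label{lie}
[a,\theta b]+[\theta a,b]=0\qquad\text{for all }a,b\in\ker C .
\end{equation}
Since $\theta$ preserves each simple ideal, we may assume that $\mathfrak g$ is simple. If it is compact, then $\theta=1$ and $\ker C$ is abelian. For $\mathfrak{sl}(2,\R)$, $\ker C$ is a line. In both cases (\ref{lie}) holds.

Suppose now that $\mathfrak g$ is of any other type and that (\ref{lie}) holds on a nonempty open set. In the complexification $\mathfrak g^c$, the centralizers of minimal dimension form an algebraic vector bundle over a Zariski open set. Real open sets are Zariski dense, so (\ref{lie}) holds on every Cartan subalgebra of $\mathfrak g^c$, with $\theta$ extended complex linearly.

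There is a $\theta$-stable Cartan subalgebra $\mathfrak h$ with a root $\alpha$ such that $\alpha$ and $\beta=\alpha\circ\theta$ are independent. Indeed, if $\mathfrak g^c$ is not simple, $\theta$ exchanges its two simple ideals and any root will do. Otherwise $\mathfrak g^c$ is simple of rank at least two. After at most one Cayley transform \cite[Sec.~VI.7]{knapp}, both eigenspaces of $\theta$ in $\mathfrak h$ are nonzero. If every root satisfied $\alpha\circ\theta=\pm\alpha$, the roots would split into two nonempty orthogonal sets, contradicting irreducibility.

Let $e_\alpha$ be a root vector, and let $a,b\in\mathfrak h^c$. The automorphism $\exp(\epsilon\operatorname{ad}e_\alpha)$ sends them to $a-\epsilon\alpha(a)e_\alpha$ and $b-\epsilon\alpha(b)e_\alpha$, which again lie in a Cartan subalgebra. For this pair, the coefficient of $\epsilon$ in (\ref{lie}) is
\[
\big(\alpha(a)\beta(b)-\alpha(b)\beta(a)\big)(e_\alpha+\theta e_\alpha).
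\]
The vectors $e_\alpha$ and $\theta e_\alpha$ lie in different root spaces. The expression is thus nonzero for suitable $a$ and $b$, a contradiction.
\end{proof}

Proposition~\ref{pgi} supplies a replacement for every $\mathfrak g$. Where $\mu$ is regular semisimple, take $\sigma=0$ and let $T$ be the centralizer of $\mu$. It is complementary to $\im C=[\mathfrak g,\mu]$, and its leaves are open subsets of Cartan subalgebras.

\subsection{Infinite dimensional example: the two-dimensional Euler equations}

The pseudoinverse was applied in \cite{ch14} to a compressible fluid on the torus $(\R/2\pi\mathbb Z)^2$, with the constraint $\Phi=\nabla\cdot v$. There $\ker C$ depends on the potential vorticity $q=\rho^{-1}\curl v$, which is not determined by $\Phi$. Corollary~\ref{cmp} suggests that the Jacobi identity fails. Our theorems are finite dimensional, so we verify this directly.

For functionals which do not involve the entropy, the original bracket is
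\[
\{F,G\}=\int\big(\nabla F_\rho\cdot G_v-F_v\cdot\nabla G_\rho+q\,F_v\times G_v\big),
\]
where subscripts denote functional derivatives. Put $[u,u']=\partial_xu\,\partial_yu'-\partial_yu\,\partial_xu'$. Then $Cu=[u,q]$, and
\begin{equation}\label{fl}
f=\{F,\Phi\}=\Delta F_\rho-\curl(qF_v),\qquad
\{F,W\}=\int W_q\,\rho^{-1}F_v\cdot\nabla q
\end{equation}
for any functional $W$ of $q$ alone. With $(\cdot,\cdot)$ the $L^2$ product, the bracket to be tested is $\{F,G\}_*=\{F,G\}+(f,Dg)$.

We work near the state
\[
\rho=1,\qquad v=(-\sin y,0),\qquad q=q_0=\cos y,
\]
which satisfies the constraint. We apply $D$ only to functions with compact support in the strip $0<y<\pi/2$. For $q$ near $q_0$, the level lines meeting these supports are closed graphs over $x$, so the critical points of $q$ play no role. Let $\Pi$ be the average on each level line with weight $dx/|\partial_yq|$. The pseudoinverse is determined by $CDu=u-\Pi u$ and $\Pi Du=0$. It is antisymmetric, and it is given by quadratures along the level lines, so it depends smoothly on $q$.

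For fixed $u_1,u_2$ we have
\begin{equation}\label{var}
\delta(u_1,Du_2)=\int\delta q\,\Big([Du_1,Du_2]-\frac{d\Pi u_1}{dq}Du_2+\frac{d\Pi u_2}{dq}Du_1\Big).
\end{equation}
To see this, write $U_i=Du_i$ and $\Pi u_i=k_i(q)$. For $q_\epsilon=q+\epsilon\,\delta q$,
\[
u_i=C_\epsilon U_i+k_i(q_\epsilon)-\epsilon\big([U_i,\delta q]+k_i'(q)\,\delta q\big)+O(\epsilon^2).
\]
Inserting this in $(u_1,D_\epsilon u_2)$, and using $D_\epsilon k_i(q_\epsilon)=0$ and $C_\epsilon D_\epsilon C_\epsilon=C_\epsilon$, gives (\ref{var}).

Choose a nonzero smooth function $g(y)$ with zero mean and compact support in the strip, and set
\[
a=\frac{\nabla(g(y)\cos x)}{q_0},\qquad \psi=g'(y)^2\cos x,\qquad h=q_0'\,\partial_x\psi .
\]
Solve $\Delta\gamma=g$ and $\Delta\eta=h$ on the torus, and define
\[
F=\int a\cdot v,\qquad G=\int\gamma\rho,\qquad H=\int\eta\rho .
\]
By (\ref{fl}), $\{G,\Phi\}=g$, $\{H,\Phi\}=h$ and $f=-\curl(qa)$. At the reference state,
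\[
f=0,\qquad Dg=0,\qquad Dh=\psi .
\]
Up to constants, the three inner brackets of the Jacobi identity are $(f,Dg)$, $(h,Df)$ and $(g,Dh)$. They depend only on $q$. By (\ref{var}) their derivatives are smooth and compactly supported in the strip, so the outer brackets are well defined. We evaluate them at the reference state.
\begin{itemize}
\item The derivative of $(f,Dg)$ vanishes, because $f=0$ and $Dg=0$. Hence $\{H,\{F,G\}_*\}_*=0$.
\item Since $G_v=0$ and $Dg=0$, we have $\{G,W\}_*=0$ for $W=(h,Df)$. Hence $\{G,\{H,F\}_*\}_*=0$.
\item For $W=(g,Dh)$, Eq.~(\ref{var}) gives $W_q=-g'\psi/q_0'$. Since $f=0$, we have $\{F,W\}_*=\{F,W\}$, which is given by (\ref{fl}).
\end{itemize}
Adding the three terms,
\[
S(F,G,H)=-\int\frac{g'\psi}{q_0'}\,a\cdot\nabla q_0=-\pi\int_0^{\pi/2}\frac{g'(y)^4}{\cos y}\,dy<0 .
\]
The pseudoinverse bracket for this constraint is therefore not a Poisson bracket, even at a smooth divergence-free state. Whether another generalized inverse gives a Poisson bracket for this field theory is not decided here.

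\end{document}
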